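\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\tr}{\mathrm{tr}}

\title{Palm measures and rigidity of determinantal point processes\\ associated with arbitrary planar Bergman spaces}
\author{Claude}
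\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the determinantal point process given by the reproducing kernel of a weighted space of holomorphic functions on a planar domain, with no regularity or growth assumption on the weight. We prove that its reduced Palm measures of the same order are equivalent, and that the process is either rigid or equivalent to all its Palm measures. On the plane it is always rigid, on the disc never, and in both cases the Radon--Nikodym derivatives are regularized multiplicative functionals. This removes the hypotheses from the theorems of Bufetov and Qiu. We also show that the process is rigid for every weight if and only if the complement of the domain is countable. In particular, the absence of non-constant bounded holomorphic functions does not imply rigidity, which answers a question of Bufetov, Fan and Qiu. The main tool is a variance estimate that does not depend on the domain or on the weight.
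\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $U\subset\C$ be a domain and let $\mu$ be a Radon measure on $U$ without atoms. Write $\Hol(U)$ for the space of holomorphic functions on $U$ and set $A^2(\mu)=\Hol(U)\cap L^2(\mu)$. We call $\mu$ \emph{admissible} if $A^2(\mu)$ is infinite dimensional and the point evaluations are bounded on it, uniformly on compact subsets of $U$. The reproducing kernel $K_\mu$ of $A^2(\mu)$ then defines a determinantal point process $\PP_\mu$ on $U$ with reference measure $\mu$. Admissibility serves only to ensure that the process exists and has infinitely many particles. A \emph{weight} is a locally integrable, almost everywhere positive function $\omega$. We identify it with the measure $\omega\lambda$, where $\lambda$ is Lebesgue measure.

Tuples $\p=(p_1,\dots,p_\ell)$ always consist of distinct points of $U$. The reduced Palm measure at $\p$, said to be of order $\ell$, is denoted by $\PP_\mu^{\p}$; the Palm measure of order $0$ is $\PP_\mu$. We put $\pi_\p(z)=\prod_j(z-p_j)$. A point process is \emph{rigid}, in the sense of Ghosh and Peres \cite{GP}, if for every relatively compact Borel set $B\subset U$ the number $\#_B$ of particles in $B$ is almost surely a function of the configuration outside $B$.

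Fix a smooth function $\theta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\subsubsection{The case of $\C$}

\begin{thm}\label{thm-plane}
Let $\mu$ be any admissible measure on $\C$ and let $\p,\q$ be tuples of the same length. Put $g=\pi_\p/\pi_\q$ and $\chi_R(z)=\theta(|z|/R)$.
\begin{itemize}
\item[1)] The measures $\PP_\mu^\p$ and $\PP_\mu^\q$ are equivalent, and
\begin{equation}\label{RN}
\frac{d\PP_\mu^\p}{d\PP_\mu^\q}(\X)=\lim_{R\to\infty}\frac{\prod_{x\in\X}|g(x)|^{2\chi_R(x)}}{\E_{\PP_\mu^\q}\prod_{x\in\X}|g(x)|^{2\chi_R(x)}}
\end{equation}
almost surely and in $L^1(\PP_\mu^\q)$.
\item[2)] If $\log|g|$ is locally $\mu$-integrable, as it is for locally bounded weights, then the limit
\[
\Sigma(\X)=\lim_{R\to\infty}\Big(\sum_{x\in\X}\chi_R(x)\log|g(x)|-\E_{\PP_\mu^\q}\sum_{x\in\X}\chi_R(x)\log|g(x)|\Big)
\]
exists $\PP_\mu^\q$-almost surely, $e^{2\Sigma}$ is integrable, and \eqref{RN} equals $e^{2\Sigma}/\E_{\PP_\mu^\q}e^{2\Sigma}$.
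\item[3)] The process $\PP_\mu$ is rigid, and its Palm measures of different orders are mutually singular.
\end{itemize}
\end{thm}

\begin{rem}
For the Ginibre process, rigidity is due to Ghosh and Peres \cite{GP} and the statements on Palm measures to Osada and Shirai \cite{OS}. Bufetov and Qiu \cite{BQ} treated the weights $e^{-2\psi}$ with $0<m\le\Delta\psi\le M$, using Christ's pointwise estimate for the kernel. They truncate by the indicators of discs. For general weights these truncations need not be bounded in $L^2$ (Remark \ref{rem-sharp}), which is why we use $\chi_R$.
\end{rem}

\subsubsection{The case of $\D$}

For a tuple $\p$ in the unit disc $\D$, put $b_\p(z)=\prod_j (z-p_j)/(1-\bar p_jz)$.

\begin{thm}\label{thm-disc}
Let $\mu$ be any admissible measure on $\D$ and let $\p,\q$ be tuples of arbitrary lengths. Then statements 1) and 2) of Theorem \ref{thm-plane} hold with
\[
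g=b_\p/b_\q,\qquad \chi_R(z)=\theta\Big(\frac1{R(1-|z|)}\Big).
\]
\end{thm}

\begin{rem}
For $\mu=\lambda$ the equivalence was proved by Holroyd and Soo \cite{HS}. A formula for the derivative was obtained in \cite{BQ} under the condition $\int_\D(1-|z|)^2K_\omega(z,z)\,\omega\, d\lambda<\infty$. Bufetov, Fan and Qiu \cite{BFQ} proved the equivalence, without a formula, for all weights that are locally bounded below.
\end{rem}

Ghosh and Krishnapur \cite{GK} studied radial measures under conditions on their moments, and asked whether rigidity is decided by the compactness of the support. The two theorems show that it is.

\begin{cor}\label{cor-radial}
Let $\mu$ be a radial probability measure with finite moments, and let $\varrho\in(0,\infty]$ be the supremum of $|z|$ on its support. Assume that $\mu$ charges neither $0$ nor the circle $|z|=\varrho$. The determinantal process on $\{|z|<\varrho\}$ with kernel $\sum_{j\ge0}(z\bar w)^j/\|z^j\|^2_{L^2(\mu)}$ is rigid if and only if $\varrho=\infty$.
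\end{cor}

Indeed, since $\|z^j\|^{1/j}\to\varrho$, Parseval's identity shows that $\mu$ is admissible on $\{|z|<\varrho\}$ and that this kernel is $K_\mu$.

\subsubsection{The case of a general domain}

\begin{thm}[Dichotomy]\label{thm-dich}
Let $\mu$ be an admissible measure on a domain $U\subset\C$.
\begin{itemize}
\item[1)] Any two Palm measures of $\PP_\mu$ of the same order are equivalent.
\item[2)] Exactly one of the following holds.
\begin{itemize}
\item[\rm(R)] $\PP_\mu$ is rigid, and its Palm measures of different orders are mutually singular.
\item[\rm(T)] All Palm measures of $\PP_\mu$, of all orders, are equivalent. For every relatively compact $B$ with $\mu(B)>0$, the conditional law of $\#_B$ given the configuration outside $B$ almost surely charges every non-negative integer.
\end{itemize}
\end{itemize}
\end{thm}

The next theorem determines which alternatives occur on a given domain. ``Countable'' includes finite and empty.

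\begin{thm}[Classification of domains]\label{thm-class}
Let $U\subset\C$ be a domain.
\begin{itemize}
\item[1)] {\rm(R)} holds for every admissible weight on $U$ if and only if $\C\setminus U$ is countable.
\item[2)] {\rm(T)} holds for every admissible weight on $U$ if and only if $U$ carries a non-constant bounded holomorphic function.
\end{itemize}
\end{thm}

\begin{rem}
The ``if'' part of 2) is essentially the main theorem of \cite{BFQ}, and we quote it from there. That paper asks whether the process must be rigid when all bounded holomorphic functions on the domain are constant. By 1), the answer is negative on the complement of any Cantor set of zero length. The weight that we construct is locally bounded below, as required in \cite{BFQ}. The answer is then negative in every dimension $d$: on $U\times\C^{d-1}$ with the weight $\omega(z)(1+|w|^2)^{-d}$, square integrable holomorphic functions do not depend on $w$, so the process is $\PP_\omega$ with independent marks.
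\end{rem}

\begin{rem}
We do not obtain a product formula on multiply connected domains. On the domains where both alternatives occur, we have no criterion deciding between them for a given weight.
\end{rem}

\subsection{Quasi-invariance}

\begin{cor}\label{cor-qi}
For every domain $U\subset\C$ and every admissible weight $\omega$, the measure $\PP_\omega$ is quasi-invariant under compactly supported diffeomorphisms of $U$.
\end{cor}

This was known in the cases treated in \cite{BQ} and \cite{BFQ}.

\subsection{A universal estimate}

In place of pointwise bounds on the kernel we use one integral inequality. Let
\[
d(z,w)=\frac{|z-w|}{\sqrt{(1+|z|^2)(1+|w|^2)}}
\]
be the chordal metric, and let $L(u)$ be the Lipschitz constant of a real function $u$ with respect to $d$. Write $S_u(\X)=\sum_{x\in\X}u(x)$ and $\overline S_u=S_u-\E S_u$.

\begin{thm}\label{thm-univ}
For every domain $U$ and every admissible measure $\mu$,
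\begin{equation}\label{univ}
\iint_{U\times U} d(z,w)^2\,|K_\mu(z,w)|^2\,d\mu(z)\,d\mu(w)\le1,
\end{equation}
and the constant $1$ is optimal. For every real $u$ with compact support in $U$,
\begin{equation}\label{subg}
\E_{\PP_\mu}\exp\overline S_u\le\exp\big(L(u)^2/4\big).
\end{equation}
\end{thm}

Inequality \eqref{univ} is a spherical relative of the Berger--Shaw theorem \cite{BS} and of the identity of Arazy, Fisher, Janson and Peetre \cite{AFJP} for Hilbert--Schmidt Hankel operators. For orthogonal polynomial ensembles on the line with compactly supported measure, boundedness of the variance of Lipschitz statistics is known; see \cite{BD}. What matters for us is that \eqref{univ} holds for all measures at once. It can therefore be applied at every scale, and to every measure on a path joining two Palm measures.

\subsection{Organization of the paper}

Section \ref{sec-dpp} collects the facts on determinantal processes that we use. In \S\ref{sec-berg} we study changes of the measure and approximate $\PP_\mu$ by orthogonal polynomial ensembles. Theorem \ref{thm-univ} and the first part of Theorem \ref{thm-dich} are proved in \S\ref{sec-univ}. The Radon--Nikodym derivatives are computed in \S\ref{sec-RN}. Rigidity and the dichotomy are treated in \S\ref{sec-dich}, and Theorem \ref{thm-class} in \S\ref{sec-class}.

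\section{Determinantal point processes}\label{sec-dpp}

Let $\Conf(U)$ be the space of locally finite subsets of $U$. The determinantal process with Hermitian kernel $K$ and reference measure $\mu$ has correlation measures $\rho_k=\det[K(x_i,x_j)]\,\mu^{\otimes k}$. Its Palm measures satisfy
\begin{equation}\label{palm}
\E\sum_{\substack{p_1,\dots,p_k\in\X\\ \text{distinct}}}F(\p,\X\setminus\p)=\int\rho_k(d\p)\int F(\p,\Y)\,\PP^\p(d\Y).
\end{equation}
If $K$ is a projection and $u$ is bounded with compact support, the variance of $S_u$ equals
\[
\En(u):=\frac12\iint|u(z)-u(w)|^2|K(z,w)|^2\,d\mu(z)\,d\mu(w).
\]
We use this formula to define $\En(u)$ for all Borel $u$.

Call a Borel function $F$ on $\Conf(U)$ \emph{local} if, for some compact $C\subset U$ and some $a\ge1$, it depends only on $\X\cap C$ and $|F|\le a^{1+\#_C}$. With $\widehat F(\Y)=\sum_{\mathcal Z\subset\Y}(-1)^{|\Y\setminus\mathcal Z|}F(\mathcal Z)$, inclusion-exclusion gives
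\begin{equation}\label{expand}
\E F=\sum_{k\ge0}\frac1{k!}\int_{C^k}\widehat F\,d\rho_k .
\end{equation}
The series converges absolutely, since $\rho_k(C^k)\le\rho_1(C)^k$. Suppose that $K_n\to K$ locally uniformly and $\mu_n\to\mu$ in total variation on compact sets. Then \eqref{expand} shows that the expectations of local functions converge. We say that the processes \emph{converge locally}.

We shall use three known results.
\begin{itemize}
\item[(A)] (Shirai--Takahashi \cite{ST}.) The Palm measure at $p$ is determinantal with kernel $K^p(z,w)=K(z,w)-K(z,p)K(p,w)/K(p,p)$, and higher orders are obtained by iteration. We always use this version of the Palm measures.
\item[(B)] (M{\o}ller--O'Reilly \cite[Theorem 1]{MO}.) If $K$ is a locally trace class orthogonal projection and $K(p,p)>0$, there is a coupling of $\X\sim\PP$ and $\Y\sim\PP^p$ in which $\Y$ is obtained from $\X$ by removing exactly one point.
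\item[(C)] (Bufetov--Qiu--Shamov \cite{BQS}.) If $K$ is a locally trace class positive contraction and $B$ is relatively compact, the conditional law of $\X\cap B$ given $\X\setminus B$ is almost surely determinantal, with a trace class positive contraction as kernel. By \cite[Theorem 7]{HKPV}, the conditional law of $\#_B$ is then that of a sum of independent Bernoulli variables. In particular its support is an interval of integers.
\end{itemize}

For a measure $m$ on $\C$, the \emph{$N$-point ensemble} of $m$ is the law of $N$ points with density proportional to $\prod_{i<j}|z_i-z_j|^2$ with respect to $m^{\otimes N}$. It is determinantal, and its kernel is the reproducing kernel of the polynomials of degree less than $N$ in $L^2(m)$.

\section{Weighted Bergman spaces}\label{sec-berg}

\subsection{Changes of the measure}

If $f\in A^2(\mu)$ vanishes at $p$, then $f/(z-p)\in A^2(\mu)$. Hence $K_\mu(p,p)>0$ for all $p$ as soon as $A^2(\mu)\ne0$. Multiplication by $\pi_\p$ maps $A^2(|\pi_\p|^2\mu)$ isometrically onto the subspace of $A^2(\mu)$ of functions vanishing on $\p$. If $\mu$ is admissible, then so is $|\pi_\p|^2\mu$ by the maximum principle, and (A) gives
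\begin{equation}\label{palm-weight}
\PP_\mu^\p=\PP_{|\pi_\p|^2\mu}.
\end{equation}
On $\D$ the same holds with $b_\p$ in place of $\pi_\p$.

The following is a version of Bufetov's theorem on multiplicative functionals \cite{Buf}.

\begin{lem}\label{lem-trace}
Let $\mu$ be admissible. Let $h$ be positive $\mu$-almost everywhere, with $h\ge1$ outside a compact set and $\int|h-1|K_\mu(z,z)\,d\mu<\infty$. Then $h\mu$ is admissible, $A^2(h\mu)=A^2(\mu)$ as sets, and
\[
\PP_{h\mu}=\frac{\Psi_h}{\E_{\PP_\mu}\Psi_h}\,\PP_\mu,\qquad \Psi_h(\X)=\prod_{x\in\X}h(x).
\]
Moreover $0<\Psi_h<\infty$ almost surely, so the two processes are equivalent.
\end{lem}

\begin{proof}
The two spaces coincide because $|f(z)|^2\le K_\mu(z,z)\|f\|^2$ and $h\ge1$ off a compact set. If $\int|u|K_\mu(z,z)\,d\mu<\infty$, the form $\int uf_1\overline{f_2}\,d\mu$ defines a trace class operator $T_u$ on $A^2(\mu)$. Expanding the product gives $\E\Psi_{1+u}=\det(1+T_u)$. The operator $G=1+T_{h-1}$ is positive and injective, hence invertible. So the two norms are equivalent, and $h\mu$ is admissible. For bounded $u$ with compact support,
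\[
\frac{\E(\Psi_h\Psi_{1+u})}{\E\Psi_h}=\frac{\det(G+T_{hu})}{\det G}=\det(1+G^{-1}T_{hu})=\E_{\PP_{h\mu}}\Psi_{1+u},
\]
because $G^{-1}T_{hu}$ is the operator $T_u$ of the space $A^2(h\mu)$. These expectations determine the process. Finally, $\sum_{x\in\X}|h(x)-1|$ has finite expectation, so $0<\Psi_h<\infty$.
\end{proof}

We also note a simple continuity property. If $A^2(\mu_n)=A^2(\mu)$ and the ratio of the norms tends to $1$ uniformly, then $K_{\mu_n}\to K_\mu$ on the diagonal. The convergence is then locally uniform on $U\times U$, by Montel's theorem and because such a kernel is determined by its diagonal.

\subsection{Approximation by polynomial ensembles}

The next lemma is a variant of Ramadanov's theorem \cite{Ram}.

\begin{lem}\label{lem-conv}
Let $\mu$ be a Radon measure on $U$ with $\mu\ge\sigma\lambda$ for some positive continuous $\sigma$. Let open sets $U_n$ increase to $U$. Let $H_n\subset\Hol(U_n)$ be Hilbert spaces with $\|f\|_{H_n}^2\ge\int_{U_n}|f|^2d\mu$, and let $K_n$ be their reproducing kernels. If $\liminf K_n(z,z)\ge K_\mu(z,z)$ for all $z$ in a non-empty open set, then $K_n\to K_\mu$ locally uniformly.
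\end{lem}

\begin{proof}
By the mean value inequality the $K_n$ are locally uniformly bounded. Let $K$ be a subsequential limit. Fatou's lemma gives $\int|K(\cdot,z)|^2d\mu\le K(z,z)$. Hence, for $z$ in the given open set,
\[
\|K(\cdot,z)-K_\mu(\cdot,z)\|^2_{L^2(\mu)}\le K(z,z)-2K(z,z)+K_\mu(z,z)\le0 .
\]
By analytic continuation in $\bar z$, we get $K=K_\mu$.
\end{proof}

\begin{prop}\label{prop-approx}
Let $\mu$ be admissible and let $\phi$ be a bounded real Borel function. There are integers $N_n$ and finite measures $m_n$, with compact infinite support in $U$, such that the $N_n$-point ensembles of $m_n$ and $e^\phi m_n$ converge locally to $\PP_\mu$ and $\PP_{e^\phi\mu}$ respectively. The measures $|K|^2\,d\mu\,d\mu$ attached to these processes also converge, in total variation on compact sets.
\end{prop}

\begin{proof}
Choose a positive continuous $\sigma$ with $\int K_\mu(z,z)\sigma\,d\lambda\le1$. The squared norms given by $\mu$ and $\mu+\eps\sigma\lambda$ differ by a factor of at most $1+\eps$. So the kernels converge as $\eps\to0$, and the same is true after multiplying the measures by $e^\phi$. By a diagonal argument we may assume that $\mu\ge\sigma\lambda$.

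Let $U_n$ be relatively compact open sets increasing to $U$, and let $H_n$ be the closure of $\Hol(U)$ in $L^2(U_n,\mu)$. Restriction maps $A^2(\mu)$ contractively into $H_n$. Thus the kernel $K_n$ of $H_n$ satisfies $K_n(z,z)\ge K_\mu(z,z)$, and $K_n\to K_\mu$ by Lemma \ref{lem-conv}.

By Runge's theorem there is an increasing sequence of spaces $\mathcal R_j=\{P/q_j:\deg P<N_j\}$, with $q_j$ polynomials having no zeros in $U$, whose union is dense in $\Hol(U)$. For fixed $n$, the kernel of $\mathcal R_j$ in $L^2(U_n,\mu)$ tends to $K_n$ locally uniformly on $U_n\times U_n$. The process that it defines is the $N_j$-point ensemble of $|q_j|^{-2}\mu|_{U_n}$. All this applies equally to $e^\phi\mu$, and it remains to choose $j=j(n)$ large enough.
\end{proof}

\section{The universal estimate and its first consequences}\label{sec-univ}

\begin{lem}\label{lem-finite}
Let $m$ be a finite measure with compact infinite support, and let $K$ be the kernel of its $N$-point ensemble. Then
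\[
\iint d(z,w)^2|K(z,w)|^2\,dm(z)\,dm(w)\le\frac N{N+1},
\]
and $\E\exp\overline S_u\le\exp(L(u)^2/4)$ for every real Lipschitz function $u$.
\end{lem}

\begin{proof}
Let $T$ be the self-adjoint operator on $L^2(m)$ with kernel
\[
K(z,w)\,\frac{1+z\bar w}{\sqrt{(1+|z|^2)(1+|w|^2)}} .
\]
Its trace is $N$. Its range consists of functions $P(z)/\sqrt{1+|z|^2}$ with $\deg P\le N$, so its rank is at most $N+1$. Therefore $\tr\, T^2\ge N^2/(N+1)$. On the other hand, the identity $|1+z\bar w|^2+|z-w|^2=(1+|z|^2)(1+|w|^2)$ gives
\[
\tr\, T^2=\iint(1-d^2)|K|^2\,dm\,dm=N-\iint d^2|K|^2\,dm\,dm .
\]
This proves the first claim, and shows that the variance of $S_u$ is at most $L(u)^2/2$.

The function $t\mapsto\log\E\exp(t\overline S_u)$ vanishes at $0$ together with its derivative. Its second derivative is the variance of $S_u$ in the $N$-point ensemble of $e^{tu}m$, which is again at most $L(u)^2/2$. Integrate twice.
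\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-univ}]
Both inequalities pass to the limit from Lemma \ref{lem-finite} by Proposition \ref{prop-approx}; for \eqref{univ}, first restrict the integral to a compact set. For the weight $e^{-t|z|^2}$ on $\C$ we have $|K|^2d\mu\,d\mu=(t/\pi)^2e^{-t|z-w|^2}d\lambda\,d\lambda$. As $t\to\infty$, the left side of \eqref{univ} tends to $\pi^{-1}\int(1+|z|^2)^{-2}d\lambda=1$.
\end{proof}

For a smooth function $u$ on $\C$ we have $L(u)\le\frac\pi2\sup(1+|z|^2)|\nabla u(z)|$. Affine maps carry admissible measures to admissible measures. Applying \eqref{univ} after such a map, we obtain
\begin{equation}\label{scale}
\En(u)\le5r^2\|\nabla u\|_\infty^2\qquad\text{if $u$ is supported in a closed disc of radius $r$.}
\end{equation}
The disc need not be contained in $U$.

\begin{prop}\label{prop-lip}
If $\mu$ is admissible and $L(\phi)<\infty$, then $\PP_{e^\phi\mu}$ is equivalent to $\PP_\mu$.
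\end{prop}

\begin{proof}
The function $\phi$ is bounded, so Proposition \ref{prop-approx} applies. The ensemble of $e^\phi m_n$ has density $\exp\overline S_\phi/\E\exp\overline S_\phi$ with respect to the ensemble of $m_n$. By Jensen's inequality and Lemma \ref{lem-finite}, the second moment of this density is at most $e^{L(\phi)^2}$. The Cauchy--Schwarz inequality and local convergence give
\[
|\E_{\PP_{e^\phi\mu}}F|^2\le e^{L(\phi)^2}\,\E_{\PP_\mu}|F|^2
\]
for bounded local $F$. By a monotone class argument this extends to all bounded Borel $F$. Thus $\PP_{e^\phi\mu}\ll\PP_\mu$, and the converse follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dich}, part 1)]
If $\p$ and $\q$ have the same length, then $\log|\pi_\p/\pi_\q|^2$ is smooth on the Riemann sphere away from $\p$ and $\q$. Outside a compact subset of $U$ it therefore agrees with a function $\phi$ that is smooth on the whole sphere. The processes of $|\pi_\q|^2\mu$ and $e^\phi|\pi_\q|^2\mu$ are equivalent by Proposition \ref{prop-lip}. The processes of $e^\phi|\pi_\q|^2\mu$ and $|\pi_\p|^2\mu$ are equivalent by Lemma \ref{lem-trace}. Now use \eqref{palm-weight}.
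\end{proof}

\section{Radon--Nikodym derivatives on $\C$ and $\D$}\label{sec-RN}

We prove parts 1) and 2) of Theorem \ref{thm-plane} together with Theorem \ref{thm-disc}. Put $t(z)=|z|$ on $\C$ and $t(z)=(1-|z|)^{-1}$ on $\D$, so that $\chi_R=\theta(t/R)$. Fix $R_0\ge2$ such that $t<R_0/2$ on $\p$ and $\q$, and put $\phi=\log|g|^2$. On $\{t\ge R_0\}$ we have
\begin{equation}\label{phi-bounds}
|\phi|\le C/t,\qquad |\nabla\phi|\le C/t^2\ \text{ on }\C,\qquad|\nabla\phi|\le C\ \text{ on }\D .
\end{equation}
For $R\ge R_0$ let $\psi_R=(\chi_R-\chi_{R_0})\phi$, a smooth function with compact support.

\begin{lem}\label{lem-as}
We have $\sup_RL(\psi_R)<\infty$. For every admissible measure $\nu$, the variables $\overline S_{\psi_R}$, centred with respect to $\PP_\nu$, converge $\PP_\nu$-almost surely as $R\to\infty$.
\end{lem}

\begin{proof}
We have $|\nabla\chi_R|\le C/t$ on $\C$ and $|\nabla\chi_R|\le Ct$ on $\D$. With \eqref{phi-bounds} this gives $(1+|z|^2)|\nabla\psi_R|\le C$, whence the first claim.

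The function $\eta_R=\partial_R\psi_R=-R^{-2}t\,\theta'(t/R)\,\phi$ is supported in $\{R\le t\le2R\}$ and is bounded by $CR^{-2}$. On $\C$ we have $|\nabla\eta_R|\le CR^{-3}$, and \eqref{scale} gives $\En(\eta_R)\le CR^{-4}$.

On $\D$ we have $|\nabla\eta_R|\le CR^{-1}$. A partition of unity at scale $1/R$ splits $\eta_R$ into $O(R)$ functions $u_j$. Each is supported in a disc of radius $1/R$ and has gradient $O(R^{-1})$, and the supports have bounded overlap. For any $z,w$ only a bounded number of the differences $u_j(z)-u_j(w)$ are non-zero. Hence, by \eqref{scale},
\[
\En(\eta_R)\le C\sum_j\En(u_j)\le CR^{-3}.
\]
In both cases $\int_{R_0}^\infty\E|\overline S_{\eta_R}|\,dR<\infty$. Since $\overline S_{\psi_R}=\int_{R_0}^R\overline S_{\eta_s}\,ds$, the lemma follows.
\end{proof}

Let $\nu=|\pi_\q|^2\mu$ on $\C$ and $\nu=|b_\q|^2\mu$ on $\D$. Put $\nu_R=e^{\chi_R\phi}\nu$ and $\nu_\infty=e^\phi\nu$. By \eqref{palm-weight}, $\PP_\nu=\PP_\mu^\q$ and $\PP_{\nu_\infty}=\PP_\mu^\p$. By Lemma \ref{lem-trace}, $\PP_{\nu_R}$ is equivalent to $\PP_\nu$, and its density is the quotient $D_R$ on the right side of \eqref{RN}. Moreover
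\[
\frac{D_R}{D_{R_0}}=\frac{\exp\overline S_{\psi_R}}{\E\exp\overline S_{\psi_R}},
\]
where the centring and the expectation refer to $\PP_{\nu_{R_0}}$. By Lemma \ref{lem-as} and \eqref{subg}, the numerator converges almost surely to a positive limit and is bounded in $L^2(\PP_{\nu_{R_0}})$. So it converges in $L^1(\PP_{\nu_{R_0}})$. Consequently $D_R$ converges, almost surely and in $L^1(\PP_\nu)$, to a positive function $D$.

On the other hand $\nu_R=e^{(\chi_R-1)\phi}\nu_\infty$, and the exponent tends to $0$ uniformly. Hence $\PP_{\nu_R}$ converges locally to $\PP_{\nu_\infty}$. Thus $\PP_\mu^\p=D\,\PP_\mu^\q$, which proves 1).

Under the hypothesis of 2), let $\Sigma_R$ be the expression whose limit defines $\Sigma$. Then $2\Sigma_R-2\Sigma_{R_0}=\overline S_{\psi_R}$, now centred with respect to $\PP_\nu$. So $\Sigma_R$ converges almost surely by Lemma \ref{lem-as}. Since $D_R=e^{2\Sigma_R}/\E e^{2\Sigma_R}$ tends to $D>0$, the denominators tend to a constant $c\in(0,\infty)$, and $e^{2\Sigma}=cD$. This proves 2). \qed

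\begin{rem}\label{rem-sharp}
Take $\mu=e^{-|z|^\alpha}\lambda$ on $\C$, $\q=(0)$ and $\p=(p)$ with $p\ne0$. Let $u=\mathbf 1_{\{|z|\le R\}}\log|1-p/z|$, and let $r_k$ have density proportional to $r^{2k+1}e^{-r^\alpha}$. The kernel of $\PP_\mu^\q$ is built from the monomials $z^k$, $k\ge1$. Keeping only the pairs with $|p|<|z|\le R<|w|$ in $\En(u)$, we find that the variance of $S_u$ is at least
\[
\frac{|p|^2}{2R^2}\sum_{k\ge1}\mathbf P(|p|<r_k\le R)\,\mathbf P(r_k>R)\asymp R^{\alpha/2-2}.
\]
This is unbounded when $\alpha>4$.
\end{rem}

\section{Rigidity and the dichotomy}\label{sec-dich}

\subsection{Domains with countable complement}

\begin{prop}\label{prop-rigid}
If $\C\setminus U$ is countable, then $\PP_\mu$ is rigid for every admissible measure $\mu$.
\end{prop}

\begin{proof}
Fix a relatively compact $B\subset U$ and $\eps>0$. Let $E=\widehat\C\setminus U$, a compact countable subset of the sphere. For $a\in E$ put $u_r(z)=\theta(|z-a|/r)$ if $a\neq\infty$, and $u_r(z)=1-\theta(r|z|)$ if $a=\infty$. By \eqref{scale}, the functions $u_r(z)-u_r(w)$ are bounded in $L^2(|K_\mu|^2d\mu\,d\mu)$. As $r\to0$ they tend to $0$ pointwise on $U\times U$, hence weakly. By Mazur's lemma, there are convex combinations of the $u_r$, with $r$ as small as we like, whose energy $\En$ is as small as we like.

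Enumerate $E=\{a_1,a_2,\dots\}$. We obtain smooth functions $v_j\ge0$ that vanish on $B$, equal $1$ near $a_j$, and satisfy $\En(v_j)^{1/2}\le2^{-j}\eps$. By compactness, some finite sum $v$ of them is at least $1$ in a neighbourhood of $E$. Then $u=\max(1-v,0)$ has compact support in $U$, equals $1$ on $B$, and $\En(u)\le\En(v)\le\eps^2$.

We conclude as in \cite{GP}. The variable $\#_B$ differs by at most $\eps$ in $L^2$ from $\E S_u-S_{u\mathbf 1_{U\setminus B}}$, which depends only on the configuration outside $B$. As $\eps$ is arbitrary, the process is rigid.
\end{proof}

\subsection{A zero-one law}

Let $\mu$ and $\mu'$ be mutually equivalent admissible measures on $U$. For each $\ell\ge0$ choose Palm measures $\PP_\ell$ of $\PP_\mu$ and $\PP'_\ell$ of $\PP_{\mu'}$, both of order $\ell$. By part 1) of Theorem \ref{thm-dich}, their equivalence classes do not depend on the choice.

\begin{prop}\label{prop-01}
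Either $\PP_\ell$ and $\PP'_\ell$ are equivalent for all $\ell$, or they are mutually singular for all $\ell$.
\end{prop}

\begin{proof}
For $\sigma$-finite measures $\alpha,\beta$, say that a set $G$ \emph{decomposes} $(\alpha,\beta)$ if $\alpha|_G\ll\beta$ and $\beta(G^c)=0$. Such a set exists and is unique up to $\alpha$-null sets. Let $G_\ell$ decompose $(\PP_\ell,\PP'_\ell)$.

Let $\mathcal C_\ell$ be the reduced Campbell measure of $\PP_\ell$, defined on $U\times\Conf(U)$ by
\[
\int F\,d\mathcal C_\ell=\E_{\PP_\ell}\sum_{x\in\X}F(x,\X\setminus\{x\}),
\]
and define $\mathcal C'_\ell$ likewise. By definition, the set $\{(x,\Y):\Y\cup\{x\}\in G_\ell\}$ decomposes $(\mathcal C_\ell,\mathcal C'_\ell)$. By \eqref{palm} and part 1) of Theorem \ref{thm-dich}, $\mathcal C_\ell$ is equivalent to $\mu\otimes\PP_{\ell+1}$, and $\mathcal C'_\ell$ to $\mu\otimes\PP'_{\ell+1}$. Hence $U\times G_{\ell+1}$ also decomposes $(\mathcal C_\ell,\mathcal C'_\ell)$. By uniqueness,
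\begin{equation}\label{shift}
\mathbf 1_{G_\ell}(\X)=\mathbf 1_{G_{\ell+1}}(\X\setminus\{x\})\quad\text{for $\PP_\ell$-almost every $\X$ and \emph{all} $x\in\X$.}
\end{equation}
This remains true with any Palm measure of order $\ell$ in place of $\PP_\ell$.

Put $c=\PP_\mu(G_0)$. By \eqref{shift}, the coupling (B) and induction, $\PP_\mu^\p(G_\ell)=c$ for every tuple $\p$ of length $\ell$. By \eqref{palm}, removing $j$ points from a $\PP_\mu$-typical configuration never leads into a given $\PP_j$-null set, so \eqref{shift} may be iterated. For bounded $v$ with compact support in $U^\ell$ we get
\[
\E\Big[\mathbf 1_{G_0}(\X)\sum_{\p}v(\p)\Big]=\E\sum_{\p}v(\p)\mathbf 1_{G_\ell}(\X\setminus\p)=\int v(\p)\,\PP_\mu^\p(G_\ell)\,\rho_\ell(d\p)=c\int v\,d\rho_\ell ,
\]
where the sums run over the $\ell$-tuples in $\X$. Thus the measures $\mathbf 1_{G_0}\PP_\mu$ and $c\,\PP_\mu$ have the same correlation measures. By \eqref{expand} they coincide, so $c\in\{0,1\}$.

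If $c=0$, then $\PP_\ell\perp\PP'_\ell$ for all $\ell$. If $c=1$, then $\PP_\ell\ll\PP'_\ell$ for all $\ell$, and exchanging $\mu$ and $\mu'$ gives equivalence.
\end{proof}

\subsection{Proof of the dichotomy}

Apply Proposition \ref{prop-01} with $\mu'=|z-p|^2\mu$. By \eqref{palm-weight}, either $\PP_\ell$ is equivalent to $\PP_{\ell+1}$ for all $\ell$, or $\PP_\ell\perp\PP_{\ell+1}$ for all $\ell$.

Let $B$ be relatively compact with $\mu(B)>0$. Let $\beta$ be the law of $\X\setminus B$, and let $c_n(\X\setminus B)$ be the conditional probability that $\#_B=n$. By \eqref{palm}, on the event $\{\#_B=n\}$ the joint law of $\X\cap B$, in random order, and $\X\setminus B$ is
\begin{equation}\label{joint}
\frac1{n!}\,\rho_n|_{B^n}(d\p)\;\PP_\mu^\p|_{\{\#_B=0\}}(d\Y),\quad\text{which is equivalent to}\quad(\mu|_B)^{\otimes n}\otimes\PP_n|_{\{\#_B=0\}} .
\end{equation}
In particular $c_n\beta$ is equivalent to $\PP_n|_{\{\#_B=0\}}$.

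In the first case all the measures $c_n\beta$ are equivalent. Their sum is $\beta$, so $c_n>0$ almost surely for every $n$. This is (T).

In the second case $c_nc_{n+1}=0$ almost surely for every $n$. By (C), the set $\{n:c_n>0\}$ is an interval, so it is a single point. Hence the process is rigid. It also follows that for $k\ne\ell$ the restrictions of $\PP_k$ and $\PP_\ell$ to $\{\#_B=0\}$ are mutually singular. Let $B$ be a disc shrinking to a point of the support of $\mu$. The probability of $\{\#_B=0\}$ tends to $1$ under both measures, so $\PP_k\perp\PP_\ell$. This is (R), and Theorem \ref{thm-dich} is proved. \qed

\medskip
Part 3) of Theorem \ref{thm-plane} follows from Theorem \ref{thm-dich} and Proposition \ref{prop-rigid}. Corollary \ref{cor-qi} follows from \eqref{joint}, with $B$ containing the support of the diffeomorphism.

\section{Classification of domains}\label{sec-class}

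\subsection{Passing to a smaller domain}

\begin{lem}\label{lem-remove}
Let $U\subset U_0$ be domains, and suppose that every bounded holomorphic function on $U$ is constant. Let $\omega_0$ be an admissible weight on $U_0$. There is an admissible weight $\omega\ge\omega_0$ on $U$ that satisfies the same alternative, {\rm(R)} or {\rm(T)}, as $\omega_0$.
\end{lem}

\begin{proof}
The set $E=\widehat\C\setminus U$ is totally disconnected and has zero area. Otherwise a Riemann map or a Cauchy transform would give a non-constant bounded holomorphic function on $U$. We can therefore cover $U_0\setminus U$ by countably many open sets $V_j$, relatively compact in $U_0$, such that $V_j\cap E$ is compact.

By Cauchy's formula, each $f\in\Hol(V_j\setminus E)$ splits as $f_1+f_2$, where $f_2\in\Hol(V_j)$ and $f_1$ is holomorphic on $\widehat\C\setminus(V_j\cap E)$ with $f_1(\infty)=0$. Let $\Lambda_{jk}(f)$, $k\ge1$, be the Laurent coefficients of $f_1$ at infinity. These functionals are continuous for locally uniform convergence. If they all vanish at $f$, then $f$ extends to $V_j$. If $f$ is bounded, then $f_1$ is bounded on $U$, so $f_1=0$ and $\Lambda_{jk}(f)=0$.

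For every $\eps>0$ there is a compact $C\subset V_j\setminus E$ such that $|\Lambda_{jk}f|\le\eps\sup_C|f|$ for all $f$. If not, Montel's theorem would give an $f$ with $|f|\le1/\eps$ and $\Lambda_{jk}f=1$. By the Hahn--Banach theorem, $\Lambda_{jk}$ is represented by a measure on $C$ of total variation at most $\eps$. Convolving with a radial bump function and using the mean value property, we get $\Lambda_{jk}f=\int fu\,d\lambda$ with $u\in C_c(V_j\setminus E)$ and $\|u\|_1\le\eps$.

Let $u_{jkn}$ be such a function for $\eps=2^{-j-k-n}/\sup_{V_j}(1+K_{\omega_0}(z,z))$. Put $\sigma=\sum_{j,k,n\ge1}|u_{jkn}|$ and $\omega=\omega_0+\sigma$. By Lemma \ref{lem-trace}, $\omega$ is admissible on $U_0$ and $\PP_\omega$ is equivalent to $\PP_{\omega_0}$. Rigidity depends only on the equivalence class, so $\omega$ and $\omega_0$ satisfy the same alternative on $U_0$.

If $f\in\Hol(U)$ and $\int|f|^2\omega\,d\lambda<\infty$, then
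\[
|\Lambda_{jk}f|^2\le\|u_{jkn}\|_1\int|f|^2\sigma\,d\lambda\longrightarrow0\qquad(n\to\infty),
\]
so $f$ extends to $U_0$. Thus $\omega$ defines the same space on $U$ as on $U_0$, and hence the same process and the same Palm measures. The lemma follows.
\end{proof}

\subsection{A non-rigid process on the complement of a thin set}

\begin{prop}\label{prop-example}
Let $F\subset\C$ be a non-empty closed set without isolated points. There are a domain $U_0\supset\C\setminus F$ and an admissible weight on $U_0$, locally bounded below, for which {\rm(T)} holds.
\end{prop}

We shall use finite ensembles in which some particles sit on atoms in $F$ and are not observed. At each step an atom is split into a large cluster with at most one vacancy, and most of the cluster is then moved off $F$. The observed particles reveal almost nothing about the presence of the vacancy. The construction was suggested by wired spanning forests on trees whose components have infinitely many ends \cite{BLPS}, but uses no result about them.

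Assume that $0\in F$ and put $p=2$. A \emph{stage} consists of the following data:
\begin{itemize}
\item a finite set $A\subset F$, masses $w(a)>0$ for $a\in A$, and a monic polynomial $q$ with zeros in $A$;
\item a radius $r$ such that the closed discs $\overline D(a,r)$, $a\in A$, are disjoint and contained in $\overline\D$; the complement of their union is denoted by $\Omega$;
\item a function $\omega$ on $\Omega$ that equals $|z|^{-4}$ for $|z|>1$ and lies between two positive constants on every bounded subset of $\Omega$.
\end{itemize}
Put $N=1+\deg q$ and
\[
m=|q|^{-2}\omega\lambda|_\Omega+\sum_{a\in A}w(a)\delta_a .
\]
Consider the $N$-point ensemble of $m$ and the $(N-1)$-point ensemble of $|z-p|^2m$. Call the particles in $\Omega$ \emph{visible}, and let $\QQ$ and $\widetilde\QQ$ be the laws of the visible parts of the two ensembles. Let $K$ be the reproducing kernel of the space $\{P/q:\deg P<N\}$ with the norm $\|P\|_{L^2(m)}$. Then $\QQ$ and $\widetilde\QQ$ are determinantal with respect to $\omega\lambda$, with kernels $K$ and $K^p$. Let $\tau$ be the total variation distance between $\QQ$ and $\widetilde\QQ$, that is, the supremum over all events of the difference of their probabilities.

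\begin{lem}\label{lem-step}
For every stage and every $\eps\in(0,1/2)$ there is a stage, denoted by primes, with $r'<\eps$, $\Omega'\supset\Omega$ and $\omega'=\omega$ on $\Omega$, such that:
\begin{itemize}
\item[\rm(a)] $\tau'\le\tau+\eps$, and the law of $\X\cap\Omega$ under $\QQ'$ is within $\eps$ of $\QQ$;
\item[\rm(b)] if $f\in\Hol(\Omega')$ and $\int_{\Omega'}|f|^2\omega'\,d\lambda\le1$, then
\[
|f(z)|\le(1-\eps)^{-1/2}K'(z,z)^{1/2}+\eps\qquad\text{for }2\le|z|\le3.
\]
\end{itemize}
\end{lem}

\begin{proof}
Fix an integer $M$ with $|A|(M\eps)^{-1/2}\le\eps/2$. We shall choose three small parameters $\delta$, $r'$ and $\eta$, in this order. For finite sets write $V(S)=\prod_{\{x,y\}\subset S}|x-y|^2$ and $V(S,S')=\prod_{x\in S,\,y\in S'}|x-y|^2$.

\emph{Step 1: splitting the atoms.} Let $\delta<r/2$. For each $a\in A$ choose a set $C_a\subset F\cap D(a,\delta)$ of $M$ points, one of which is $a$. Put
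\[
A'=\bigcup_aC_a,\qquad q'=q\prod_{a\in A}(z-a)^{M-1},\qquad N'=N+(M-1)|A|.
\]
For $b\in C_a$ define
\[
W(b)=\frac{t_a}{V(\{b\},C_a\setminus\{b\})},\qquad t_a=\frac{M\,w(a)}{V(\{a\},A\setminus\{a\})^{M-1}},
\]
and let $m^\circ=|q'|^{-2}\omega\lambda|_\Omega+\sum_{b\in A'}W(b)\delta_b$.

A configuration of the $N'$-point ensemble of $m^\circ$ is described by its visible part $\X$ and the sets $T_a\subset C_a$ of vacant atoms. With $s_a=1-|T_a|$ we have $|\X|=N-\sum_as_a$. The choice of $W$ gives
\[
V(C_a\setminus T_a)\prod_{b\in C_a\setminus T_a}W(b)=Z_a\,t_a^{s_a}\,V(T_a),
\]
with $Z_a$ independent of $T_a$. So the density of the configuration, with respect to $(|q|^{-2}\omega\lambda)^{\otimes|\X|}/|\X|!$, is proportional to
\[
V(\X)\prod_{a\in A}\frac{t_a^{s_a}\,V(T_a)\,V(\X,C_a\setminus T_a)}{V(\X,\{a\})^{M-1}}\prod_{\{a,a'\}\subset A}V(C_a\setminus T_a,\,C_{a'}\setminus T_{a'}).
\]
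Label each $C_a$ by $1,\dots,M$ and let $\delta\to0$. In each visible variable this expression is $O(|x|^{2(N-1)})$, uniformly in $\delta$, so dominated convergence applies. If some $|T_a|\ge2$, it tends to $0$ in $L^1$, because $V(T_a)\to0$. Otherwise put $S=\{a:s_a=1\}$. By the choice of $t_a$, the limit is a fixed constant times
\[
V(\X\cup S)\prod_{a\in S}M\,w(a).
\]
There are $M^{|A|-|S|}$ choices of the sets $T_a$ for a given $S$. Hence, up to an error in total variation that tends to $0$ with $\delta$, the ensemble of $m^\circ$ is obtained as follows. Sample the ensemble of $m$ and keep its visible part. If $a$ is occupied, fill $C_a$. If $a$ is vacant, fill $C_a$ except for one uniformly chosen point.

The same description relates the $(N'-1)$-point ensemble of $|z-p|^2m^\circ$ to the $(N-1)$-point ensemble of $|z-p|^2m$. Indeed, the additional factor tends to a constant times $V(\X\cup S,\{p\})$. Fix $\delta$ so that both errors are less than $\eps/8$.

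\emph{Step 2: moving particles off $F$.} Take $r'$ so small that the discs $D(b,2r')$, $b\in A'$, are disjoint and lie in $\bigcup_aD(a,r)$. Let $\kappa_b$ be the uniform probability measure on the annulus $r'<|z-b|<2r'$. Define $w'(b)=\eps W(b)$ and
\[
\omega'=\eta+(1-\eps)|q'|^2\sum_{b\in A'}W(b)\frac{d\kappa_b}{d\lambda}\qquad\text{on }\Omega'\setminus\Omega .
\]
For $\eta>0$ this is a stage. For $\eta=0$, the measure $m'$ is obtained from $m^\circ$ by replacing each $\delta_b$ by $\eps\delta_b+(1-\eps)\kappa_b$.

Let $\eta=0$. Sample the ensemble of $m^\circ$, and independently move each particle at an atom $b$, with probability $1-\eps$, to a $\kappa_b$-distributed point. The resulting law has density proportional to $V$ with respect to $(m')^{\otimes N'}$, except that $V$ is evaluated after collapsing each annulus to its centre. As $r'\to0$, its total variation distance to the ensemble of $m'$ therefore tends to $0$. The same holds for the second ensemble. For fixed $r'$, both ensembles depend continuously on $\eta$ in total variation. Take $r'$, and then $\eta>0$, so small that both errors are less than $\eps/8$.

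We now work in the approximate description, whose error is less than $\eps/4$ for each ensemble. There the configuration in $\Omega$ is unchanged, which gives the second claim of (a). Let $Y_a\subset C_a$ be the set of atoms whose particle has been moved. Given the old configuration, the sets $Y_a$ are independent. If $a$ is occupied, $Y_a$ contains each point independently with probability $1-\eps$; call this law $\gamma_1$. If $a$ is vacant, one uniformly chosen point is excluded in addition; call this law $\gamma_0$. Then
\[
\frac{d\gamma_0}{d\gamma_1}(Y)=\frac{|C_a\setminus Y|}{M\eps},
\]
which has variance at most $(M\eps)^{-1}$ under $\gamma_1$. So the distance between $\gamma_0$ and $\gamma_1$ is at most $\frac12(M\eps)^{-1/2}$.

Replacing $\gamma_0$ by $\gamma_1$ for every $a$ costs at most $\eps/4$ in each ensemble. After this replacement the new visible particles are independent of the old ones, and have the same law in the two ensembles. Hence $\tau'\le\tau+\eps$.

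\emph{Step 3: proof of (b).} The implied constants below do not depend on $f$, $r'$ or $\eta$. Since $\omega'=|z|^{-4}$ near infinity, $f$ is bounded there. Put $G=q'f$. Then
\begin{equation}\label{Gnorm}
\int_\Omega|G|^2|q'|^{-2}\omega\,d\lambda+(1-\eps)\sum_{b\in A'}W(b)\int|G|^2d\kappa_b\le1 .
\end{equation}
Let $\sum_kc_k(b)(z-b)^k$ be the Laurent series of $G$ in the annulus around $b$, and let $G_b$ be its part with $k<0$. Then $P=G-\sum_bG_b$ is a polynomial of degree less than $N'$. By Parseval's identity,
\[
|c_0(b)|^2\le\int|G|^2d\kappa_b,\qquad c_{-k}(b)=O\big((2r')^k\big)\quad\text{uniformly in }k\ge1.
\]
Hence $G_b=O(r')$ uniformly on $\Omega\cup(A'\setminus\{b\})$. It follows that $P=G+O(r')$ on $\Omega$ and $P(b)=c_0(b)+O(r')$. Now \eqref{Gnorm} yields $\|P\|_{L^2(m^\circ)}\le(1-\eps)^{-1/2}+O(r')$.

Let $K^\circ$ be the kernel of $\{P/q':\deg P<N'\}$ with the norm $\|P\|_{L^2(m^\circ)}$. For $2\le|z|\le3$ we obtain
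\[
|f(z)|\le(1-\eps)^{-1/2}K^\circ(z,z)^{1/2}+O(r').
\]
Finally, the moments of $m'$ of the relevant orders tend to those of $m^\circ$ as $\eta\to0$ and then $r'\to0$. So $K'(z,z)\to K^\circ(z,z)$ uniformly for $2\le|z|\le3$. This gives (b) if $r'$, and then $\eta$, are small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-example}]
Start from the stage $A=\{0\}$, $q=1$, $r=1$, $w(0)=3\pi$. Its first ensemble has one particle, which is visible with probability $1/4$ and lies in $J=\{2\le|z|\le3\}$ with probability $5/144$. Its second ensemble is empty, so $\tau_0=1/4$.

Apply Lemma \ref{lem-step} repeatedly, with $\sum\eps_n<1/40$. The domains $\Omega_n$ increase to a domain $U_0$, whose complement lies in $F$ because $r_n\to0$. The functions $\omega_n$ are the restrictions of a single weight $\omega$ on $U_0$, which is locally bounded above and below.

By (b), $K_\omega(z,z)\le\liminf K_n(z,z)$ on $J$. Lemma \ref{lem-conv} shows that $K_n\to K_\omega$ locally uniformly, so $\QQ_n$ converges locally to $\PP_\omega$. By (a), the $\PP_\omega$-probability of finding a particle in $J$ is at least $5/144-1/40>0$. Hence $A^2(\omega)\neq0$ and $K_\omega(p,p)>0$. Therefore $K_n^p\to K_\omega^p$, and $\widetilde\QQ_n$ converges locally to $\PP_\omega^p$.

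Using (a) once more, we see that the probabilities of any local event under $\PP_\omega$ and $\PP_\omega^p$ differ by at most $1/4+1/40$. The same then holds for all events, so the two measures are not mutually singular. If $A^2(\omega)$ had finite dimension $n$, they would be carried by configurations with $n$ and $n-1$ particles respectively. Thus $\omega$ is admissible, and (T) holds by Theorem \ref{thm-dich}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-class}}

Suppose first that $U$ carries a non-constant bounded holomorphic function. By \cite[Theorem 1.1]{BFQ}, the process of any weight that is locally bounded below is then equivalent to all its Palm measures. Given an arbitrary admissible weight $\omega$, choose a positive continuous $\sigma$ with $\int K_\omega(z,z)\sigma\,d\lambda<\infty$. The quoted theorem applies to $\omega+\sigma$, and $\PP_\omega$ is equivalent to $\PP_{\omega+\sigma}$ by Lemma \ref{lem-trace}. So $\PP_\omega$ is not rigid, and (T) holds.

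If $U$ carries no such function, apply Lemma \ref{lem-remove} to the weight $e^{-|z|^2}$ on $U_0=\C$. This gives an admissible weight on $U$ satisfying (R), and proves 2).

If $\C\setminus U$ is countable, (R) holds by Proposition \ref{prop-rigid}. Suppose that $\C\setminus U$ is uncountable. If $U$ carries a non-constant bounded holomorphic function, the admissible weight $e^{-|z|^2}$ satisfies (T) by 2). Otherwise, use the Cantor--Bendixson theorem to choose a non-empty closed set $F\subset\C\setminus U$ without isolated points. Proposition \ref{prop-example} gives a weight satisfying (T) on a domain $U_0\supset U$, and Lemma \ref{lem-remove} gives one on $U$. This proves 1). \qed

\end{document}
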